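\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\M}{{\cal M}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{\bf The Multiple Point Principle and Higgs Bosons\\ beyond Leading Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiple point principle (MPP) selects the couplings that give the largest set of degenerate vacua. In the two Higgs doublet model (2HDM) the known leading-logarithm classification allows segments, circles, discs, spheres and balls of vacua at a high scale. We determine which of them survive in the complete one-loop potential. First we prove, for any renormalizable theory, a mass sum rule that holds along every curve of degenerate vacua. In the 2HDM with arbitrary Yukawa matrices, massive charged fermions and a non-zero quartic potential, it limits the set of vacua to dimension one. With flavour-conserving Yukawa couplings the only continuous family is one neutral Peccei--Quinn circle, and the charged Higgs boson is then heavier than the CP-odd one. The $Z_2$ symmetric models with third-generation couplings have either this circle or at most two high-scale vacua.
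\end{abstract}

\section{Degenerate Vacua and the Multiple Point Principle}

This paper contains four results on the degenerate vacua of the complete one-loop effective potential at a high scale $\Lambda$.

I) In any renormalizable theory, the masses along a curve of degenerate vacua obey $\sum_i n_i(dm_i^2/ds)^2=0$, where $n_i$ counts bosonic states positively and fermionic states negatively.

II) In the general 2HDM with three generations, the vacua form a finite union of points and arcs. We assume here that the charged fermions are massive and that the quartic couplings do not all vanish at $\Lambda$.

III) If the Yukawa couplings conserve flavour, there are either finitely many vacua or exactly one circle of them, generated by a Peccei--Quinn symmetry. No continuous family breaks electric charge.

IV) In the $Z_2$ symmetric models with third-generation couplings, ``finitely many'' means at most two. Two inequivalent vacua require a definite relation between the Yukawa couplings.

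The MPP \cite{BN} is the postulate that {\bf the couplings take values at which several vacua share the same, almost vanishing, energy density.} In the Standard Model (SM) it led Froggatt and Nielsen to $M_H=135\pm9$ GeV \cite{FN}. Laperashvili \cite{L}, reporting joint work with Froggatt, Nevzorov, Nielsen and Sher \cite{Bled}, asked for the largest set of degenerate vacua in the 2HDM. Her Higgs spectrum follows from the charge-breaking segment
\begin{equation}\label{seg}
\langle H_1\rangle=\begin{pmatrix}0\\ \Phi_1\end{pmatrix},\qquad
\langle H_2\rangle=\begin{pmatrix}\Phi_2\\ 0\end{pmatrix},\qquad
\Phi_1^2+\Phi_2^2=\Lambda^2 .
\end{equation}
A neutral circle of vacua was found in \cite{Bled,FLNNS} and studied further in \cite{FNNT,MM}. The most complete analysis is that of Maniatis, Sartore and Schienbein \cite{MSS}. They classified the possible shapes and, with a simplified matter content, found the disc and the circle compatible with the measured Higgs and top masses.

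That classification uses the quartic potential with running couplings. It omits the terms $m_i^4\ln(m_i^2/\Phi^2)$, which are of the same loop order as the beta functions it constrains. Such terms are expected to lift an accidental degeneracy for generic couplings. But MPP couplings are tuned, so we must decide whether any tuning can prevent this.

The closest earlier step is due to Froggatt, Nevzorov, Nielsen and Thompson (Section 3.3 of \cite{FNNT}). Starting from the neutral circle, they argued that one-loop degeneracy makes the masses constant on it, and indicated a proof by analytic continuation in a footnote. We develop this idea for a curve of unknown shape, allowing cancellations between bosons and fermions.

\section{The MPP requirements at one loop}

Let $\Phi$ be the overall norm of the scalar fields, and let $k$ label their direction up to gauge transformations. As in [2--8], we neglect mass terms at $\Phi\sim\Lambda$. We count loops by $\kappa=1/16\pi^2$ and write the quartic couplings at $\Lambda$ as $\lambda_i+\kappa\,\delta\lambda_i+\dots$. Both $\lambda_i$ and $\delta\lambda_i$ may be tuned freely. The corresponding quartic potentials are $V_0$ and $\delta V_0$.

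The MPP requires $V_{eff}\ge0$ in some fixed shell $|\ln(\Phi^2/\Lambda^2)|\le\epsilon$, with $V_{eff}=0$ at vacua strictly inside the shell. We locate and count the vacua by their directions at leading order, $\kappa\to0$. They need not have the same norm $\Phi$.

At order $\kappa^0$ we find that $V_0\ge0$, and that the vacua belong to the set $Z$ of flat directions, where $V_0=0$. On $Z$ the tree-level squared masses $m_i^2=x_i(k)\Phi^2$ are non-negative, and \cite{CW}
\begin{equation}\label{V}
V_{eff}=\frac{\kappa\Phi^4}{4}\left[F(k)+B(k)\ln\frac{\Phi^2}{\Lambda^2}\right]+o(\kappa),
\end{equation}
\begin{equation}\label{FB}
B=\sum_i n_ix_i^2,\qquad F=Q+\sum_i n_ix_i^2\ln x_i,\qquad
Q=\frac{4\,\delta V_0}{\Phi^4}-\sum_i n_iC_ix_i^2 .
\end{equation}
Here $n_i=1,3,-4,-12$ for a real scalar, a real vector, a charged lepton and a quark. The scheme constants $C_i$ depend only on the spin.

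Positivity in the shell means
\begin{equation}\label{stab}
F\ge\epsilon|B|\quad\mbox{on } Z .
\end{equation}
Since $V_0\ge0$, a small displacement away from $Z$ cannot lower the energy at order $\kappa$. So the bracket in (\ref{V}) vanishes at a vacuum, and (\ref{stab}) gives $F=B=0$ there. All vacua therefore lie in the set
\begin{equation}\label{M}
\M=\{k\in Z:\ F(k)=0\}.
\end{equation}
In the SM, $Z$ is one point and we recover the conditions $\lambda=\beta_\lambda=0$ of \cite{FN} at leading order. As in the SM, the radial curvature at a vacuum is a two-loop quantity. Our exclusions do not depend on it. When we say that a solution exists, we mean that it satisfies (\ref{stab}) and (\ref{M}).

We shall use two properties of $\M$.

1) $\M$ is a finite union of connected real-analytic manifolds. This holds for every set defined by polynomial equations, inequalities and the real logarithm \cite{DM}. So $\M$ is either finite or contains an analytic arc.

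2) {\bf $B$ has a double zero at each point of $\M$} along any curve in $Z$ that passes through the point with smooth mass matrices. Indeed, $x^2\ln x$ is continuously differentiable, hence so is $F$ along the curve. At its minimum $F=o(s)$, and (\ref{stab}) gives $B=o(s)$.

\section{A mass sum rule for degenerate vacua}

In a renormalizable theory the set $Z$ and the functions $Q$ and $x_i$ are semialgebraic, that is, described by polynomial equations and inequalities. Nothing else about the theory is used in this section.

\medskip\noindent
{\bf Result I.} {\it Let $F\ge0$ on $Z$, and let $F=0$ on an analytic arc $k(s)$ in $Z$. Then every part of the arc contains a subarc on which the $x_i$ are analytic and}
\begin{equation}\label{sr1}
\sum_i n_i\,x_i^2(s)\,\frac{\dot x_i(s')}{x_i(s')}=0\qquad\mbox{\it for all } s,s'.
\end{equation}
{\it Masses that vanish identically are omitted. In particular,}
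\begin{equation}\label{sr2}
\sum_i n_i\,\dot x_i^{\,2}=0 .
\end{equation}

The arc may be transcendental, so we use the method of Ax \cite{Ax}. Let $E$ be the field of germs of meromorphic functions of $s$ at a point. Let $\Omega$ be its space of K\"ahler differentials. This is the vector space over $E$ generated by symbols $df$, subject only to additivity, the Leibniz rule and $dc=0$ for constants. Two facts are needed \cite{Ax,Ros}:

(a) The formula ${\cal D}(f\,dh)=\dot f\,dh+f\,d\dot h$ defines an additive operator on $\Omega$.

(b) Suppose that the constants $e_b$ are linearly independent over $\mathbb Q$ and that $\sum_b e_b\,dw_b/w_b=dh$ in $\Omega$, with $w_b,h\in E$. Then all $w_b$ are constant.

\medskip\noindent
{\bf Proof.} Let $X$ be the smallest real algebraic set containing the arc. By analyticity, $X$ is irreducible and a proper algebraic subset of $X$ meets the arc only at isolated values of $s$. The same is then true of any semialgebraic subset of lower dimension. Examples are the singular points of $X$, the boundary of $Z\cap X$ in $X$, and the points where $Q$ or an $x_i$ is not analytic on $X$.

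We may therefore choose a point of the arc with a smooth connected neighbourhood $U\subset X\cap Z$ on which $Q$ and the $x_i$ are analytic algebraic functions of coordinates $z_j$. For the same reason, an analytic algebraic function that vanishes on the arc vanishes on $U$. After moving the point and shrinking $U$, each $x_i$ is either zero or positive throughout $U$.

Among the positive $x_i$ choose a maximal subset $u_a$ such that no non-trivial product of their integer powers is constant. Put $L_a=\ln u_a$. Then $\ln x_i=c_i+\sum_a r_{ia}L_a$ on $U$, with constants $c_i$ and rational $r_{ia}$. Thus
\[
F=R+\sum_aP_aL_a,\qquad P_a=\sum_i n_ir_{ia}x_i^2 ,
\]
where $R$ and the $P_a$ are algebraic.

The arc consists of minima, so $F=0$ and $\partial F/\partial z_j=0$ on it. Restrict all functions to the arc and apply $d$ to the identity $F=0$. The chain rule holds in $\Omega$ for algebraic functions, and therefore
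\begin{equation}\label{om}
0=\sum_j\frac{\partial F}{\partial z_j}\,dz_j+\sum_aP_a\omega_a=\sum_aP_a\omega_a,
\qquad \omega_a=dL_a-\frac{du_a}{u_a}.
\end{equation}

We claim that the $\omega_a$ are linearly independent over $E$. Otherwise take a shortest relation $\sum_a f_a\omega_a=0$, with one coefficient equal to 1. Since ${\cal D}\omega_a=d(\dot L_a-\dot u_a/u_a)=0$, applying ${\cal D}$ gives the shorter relation $\sum_a\dot f_a\omega_a=0$. So the $f_a$ are constants. Write $f_a=\sum_bN_{ab}e_b$, with integers $N_{ab}$ and with $e_b$ independent over $\mathbb Q$. For $w_b=\prod_au_a^{N_{ab}}$ the relation reads
\[
\sum_be_b\frac{dw_b}{w_b}=d\Big(\sum_af_aL_a\Big).
\]
By (b) every $w_b$ is constant, contrary to the choice of the $u_a$.

Hence (\ref{om}) gives $P_a=0$ for all $a$. The left side of (\ref{sr1}) equals $\sum_aP_a(s)\dot L_a(s')$, so it vanishes. Differentiating in $s$ and setting $s'=s$ gives (\ref{sr2}). \hfill$\Box$

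\section{Flat directions and masses in the 2HDM}

The general quartic potential is
\begin{align}
V_0={}&\frac{\lambda_1}{2}|H_1|^4+\frac{\lambda_2}{2}|H_2|^4+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2\nonumber\\
&+\Big[\frac{\lambda_5}{2}(H_1^\dagger H_2)^2+\big(\lambda_6|H_1|^2+\lambda_7|H_2|^2\big)H_1^\dagger H_2+h.c.\Big].
\end{align}
We use the bilinear variables of \cite{Bil,MSS}:
\[
\Phi^2=|H_1|^2+|H_2|^2,\qquad k_1+ik_2=\frac{2H_1^\dagger H_2}{\Phi^2},\qquad
k_3=\frac{|H_1|^2-|H_2|^2}{\Phi^2}.
\]
The directions fill the ball $|k|\le1$. Its boundary sphere is neutral and its interior breaks electric charge. A change of Higgs basis rotates the ball. Every gauge-invariant quartic is $\Phi^4$ times a quadratic polynomial in $k$, so $B$ and $Q$ are such polynomials. We call $k_3$ the height, and the line $k_1=k_2=0$ the axis. The segment (\ref{seg}) is the part of the axis between the poles.

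\medskip\noindent
{\bf Flat directions.} By the S-lemma \cite{PT}, a quadratic polynomial that is non-negative on the ball becomes non-negative everywhere after subtracting $\nu(1-k^2)$, for some $\nu\ge0$. Thus
\begin{equation}\label{S}
V_0/\Phi^4=\nu(1-k^2)+\sum_a(\alpha_a+l_a\cdot k)^2 .
\end{equation}
Let $\Pi$ be the affine subspace on which all the squares vanish. Then $Z$ is the intersection of $\Pi$ with the ball if $\nu=0$, and with the sphere if $\nu>0$. We recover the list of \cite{MSS}: at most two points, a chord, a circle, a disc, the sphere or the ball. The ball occurs only for $V_0\equiv0$. If $Z$ is infinite, $\Pi$ is its affine hull.

\medskip\noindent
{\bf Scalars.} If $Z$ is infinite, the scalar $x_i$ are constant on it. For $\nu>0$ this holds because $V_0$ is invariant under the rotations of the circle or sphere $Z$.

For $\nu=0$ we have $V_0=\sum_a(H^\dagger S_aH)^2$, where $S_a=\alpha_a+l_a\cdot\sigma$ acts on the doublet label. On $Z$ the non-zero squared masses are the non-zero eigenvalues of the Gram matrix
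\[
4\,{\rm Re}\,H^\dagger S_aS_bH=4\Phi^2(l_a\cdot l_b-\alpha_a\alpha_b),
\]
where we used $l_a\cdot k=-\alpha_a$. This matrix does not depend on $k$.

\medskip\noindent
{\bf Gauge bosons.} We assume $g>g'>0$ at $\Lambda$. This holds up to the Planck scale, since the one-loop couplings meet near $e^{43}M_Z$, while $M_{Pl}\approx e^{39.4}M_Z$. Put $p=g^2g'^2$.

The $SU(2)$ bosons mix with the hypercharge boson through the isospin vector $\sum_iH_i^\dagger\sigma^aH_i$, whose length is $\Phi^2|k|$. Two bosons have $x=g^2/2$, and the other two have
\begin{equation}\label{xpm}
x_\pm=\frac14\left[g^2+g'^2\pm\sqrt{(g^2-g'^2)^2+4pk^2}\right].
\end{equation}
Here $x_-$ belongs to the photon and vanishes on the sphere. The gauge contribution to $B$ is
\begin{equation}\label{G}
G-\frac32\,p\,(1-k^2),\qquad G=\frac34\,(3g^4+2g^2g'^2+g'^4).
\end{equation}

\medskip\noindent
{\bf Fermions.} We allow the general couplings
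\[
-{\cal L}=\sum_{i=1,2}\left(\bar Q_LY_i^u\tilde H_iu_R+\bar Q_LY_i^dH_id_R+\bar L_LY_i^eH_ie_R\right)+h.c.
\]
In a charge-breaking direction the up and down quarks mix. Result I has two consequences for the fermion masses.

1) {\bf On a neutral arc in $\M$ all fermion masses are constant} in units of $\Phi$. The boson masses are constant there, so all the terms of (\ref{sr2}) have the same sign.

2) {\bf If $\M$ contains a piece of a chord, then for each end of the chord}
\begin{equation}\label{end}
6\,x_-^2=\sum_f|n_f|\,r_f\,x_f^2\qquad\mbox{along the whole chord.}
\end{equation}
The sum is over the fermions, and $r_f\ge0$ is non-zero only for those that become massless at that end.

To see this, write the chord as $H_i=\Phi\,(\zeta_i\sin\theta,\ \xi_i\cos\theta)^T$, where the unit vectors $\xi,\zeta\in\mathbb C^2$ describe its ends. The squared mass matrices are Hermitian and analytic in $\theta$. By Rellich's theorem \cite{Kato} their eigenvalues can be chosen analytic for all real $\theta$. Hence (\ref{sr1}) extends to all $\theta$ and $\theta'$. Its residue at $\theta'=0$ is $\sum_in_ir_ix_i^2(\theta)$, where $r_i$ is the order of the zero of $x_i$ at $\theta'=0$. The only boson that contributes is the photon, with $n=3$ and $r=2$. This gives (\ref{end}).

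\section{Implementation of the MPP in the general 2HDM}

\noindent
{\bf Result II.} {\it Suppose that none of the determinants $\det(\xi_1Y_1^f+\xi_2Y_2^f)$, $f=u,d,e$, vanishes identically in $\xi$ at the scale $\Lambda$. Then $\M$ contains no open piece of the sphere or of a plane. If also $V_0\not\equiv0$, then $\M$ is a finite union of points and arcs.}

\medskip\noindent
{\bf Proof.} Each determinant is a non-zero cubic form in $\xi$. So there is at least one, and there are at most nine, points of the sphere at which a charged fermion is massless.

Suppose that $\M$ contains an open piece of the sphere. The product of the fermion $x_f$ is constant on that piece, and by analyticity on the whole sphere. This is impossible, because it vanishes at some points but not at all of them.

Suppose that $\M$ contains an open piece of a plane. Draw a chord through this piece with an end at which all nine fermions are massive. Then (\ref{end}) gives $x_-\equiv0$, which is false.

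For $V_0\not\equiv0$ the set $Z$ lies in the sphere or in a plane, so $\M$ has dimension at most one. \hfill$\Box$

\medskip
We now solve the problem completely for two classes of flavour-conserving couplings at $\Lambda$.

(D) All the $Y_i^f$ are diagonal in one weak basis. Each fermion may couple to its own arbitrary combination of $H_1$ and $H_2$. This includes every model with one generation of Yukawa couplings, in particular that of \cite{L}.

(N) Each of the sectors $u,d,e$ couples only to $H_1$ or only to $H_2$, through an arbitrary non-singular matrix $Y_f$. These are the four usual types of 2HDM, with full quark mixing.

In class (N), taking the trace of the fourth power of the mass matrices and using (\ref{G}), we find on an infinite $Z$
\begin{equation}\label{B}
B=f(k_3)-w\,(1-k^2),\qquad w=\frac32\,p+6T>0 .
\end{equation}
Here $T=\Tr(Y_uY_u^\dagger Y_dY_d^\dagger)$ if $u$ and $d$ couple to different doublets, and $T=0$ otherwise. In terms of the Yukawa eigenvalues $h_j$,
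\[
f(k_3)={\rm const}-\frac14\sum_j|n_j|\,h_j^4\,(1\pm k_3)^2 .
\]
The same form, with some $T\ge0$, holds in class (D) when each fermion couples only to $H_1$ or only to $H_2$. If $\M$ is not empty, $B=0$ requires a non-zero Yukawa coupling, so $f$ is strictly concave.

One consequence of (\ref{B}) will be used twice:

($*$) If $k\in\M$ is neutral and off the axis, and $Z$ contains the meridian through $k$, then $\M$ lies on the horizontal neutral circle through $k$.

Indeed, the double zero of $B$ along the meridian gives $f=f'=0$ at that height. Then $B<0$ everywhere off the circle.

\medskip\noindent
{\bf Result III.} {\it In classes (D) and (N), an infinite $\M$ is exactly one circle. In a suitable Higgs basis it is}
\begin{equation}\label{circ}
\langle H_1\rangle=\Phi\begin{pmatrix}0\\ \cos\gamma\end{pmatrix},\qquad
\langle H_2\rangle=\Phi\begin{pmatrix}0\\ e^{i\varphi}\sin\gamma\end{pmatrix},\qquad 0\le\varphi<2\pi .
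\end{equation}
{\it In this basis each fermion couples to only one doublet, and}
\begin{equation}\label{PQ}
\lambda_5=\lambda_6=\lambda_7=0,\qquad \lambda_4\le0,\qquad
\sqrt{\lambda_1\lambda_2}+\lambda_3+\lambda_4=0,
\end{equation}
\begin{equation}\label{PQ2}
\sqrt{\lambda_1}\cos^2\gamma=\sqrt{\lambda_2}\sin^2\gamma,\qquad
2\lambda_4^2+4\lambda_1\lambda_2+G=\sum_f|n_f|x_f^2 .
\end{equation}
{\it Conversely, such couplings with $\lambda_1,\lambda_2>0>\lambda_4$ give a solution.}

\medskip
The solution itself is that of \cite{Bled,FLNNS,FNNT}. What is new is that there is no other.

\medskip\noindent
{\bf Proof.} An infinite $\M$ contains an arc lying either in the open ball or on the sphere. Consider first an arc in the open ball, so that $\nu=0$. Along the arc, $B$ and its gradient within $\Pi$ vanish. The gradient is an affine function of $k$. Hence
\begin{equation}\label{hull}
B=0\quad\mbox{on the affine hull of the arc.}
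\end{equation}

1) {\it There is no charge-breaking arc in class (D).} The lepton $x_f$ are affine in $k$. Let the quarks of one generation couple to the normalized combinations $H_u$ and $H_d$, with strengths $h_u$ and $h_d$. Their mass matrix has columns $h_u\tilde H_u$ and $h_dH_d$. So their two values of $x$, denoted $q_1\ge q_2$, satisfy
\[
q_1+q_2=\frac{h_u^2|H_u|^2+h_d^2|H_d|^2}{\Phi^2}\equiv\Sigma,\qquad
q_1q_2=|\ell|^2,\qquad \ell=\frac{h_uh_dH_u^\dagger H_d}{\Phi^2}.
\]
Both $\Sigma$ and $\ell$ are affine in $k$. If $h_uh_d=0$ or $H_u\propto H_d$, the two eigenvalues are affine. Otherwise $\Delta_q=q_1-q_2=\sqrt{\Sigma^2-4|\ell|^2}$ is positive in the open ball. It is {\it concave}, being the Minkowski length of a future timelike vector that is affine in $k$. In contrast, $\Delta_g=x_+-x_-$ is {\it strictly convex} by (\ref{xpm}).

Let primes denote derivatives along a tangent line of the arc. By (\ref{hull}), $B''=0$. A pair of eigenvalues with affine sum and difference $\Delta$ obeys $x_1x_1''+x_2x_2''=\Delta\Delta''/2$. Therefore
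\begin{equation}
\sum_in_i(x_i')^2=-\sum_in_ix_ix_i''=-\frac32\,\Delta_g\Delta_g''+6\sum_{\rm generations}\Delta_q\Delta_q''<0 .
\end{equation}
This contradicts (\ref{sr2}).

2) {\it There is no charge-breaking arc in class (N).} If the arc is not straight, (\ref{hull}) gives $B=0$ on a disc. On the rim $f(k_3)=0$, so the disc is horizontal. But then (\ref{B}) gives $B<0$ inside it. The arc is therefore a piece of a chord, and (\ref{end}) applies.

Along the chord the radicand of (\ref{xpm}) is a quadratic without real roots. Hence $x_-^2$ is not a polynomial in the affine coordinate of the chord. The lepton $x_f$ are affine. If $u$ and $d$ share a doublet, the quark $x_f$ are affine too, and (\ref{end}) fails.

Otherwise let $u$ couple to $H_2$ and $d$ to $H_1$. By (\ref{end}), at each end some quark must have $r_f>0$. On the sphere, quarks are massless only at the poles, so the chord is the segment (\ref{seg}). There three quarks are identically massless. The squared masses of the other three are the eigenvalues of
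\[
\Phi_2^2\,Y_uY_u^\dagger+\Phi_1^2\,Y_dY_d^\dagger ,
\]
which stays positive definite at both ends. No quark contributes to (\ref{end}), a contradiction.

3) {\it Neutral arcs.} On the sphere $x_f=h_f^2(1+e_f\cdot k)/2$, with unit vectors $e_f$. These functions are constant on the arc, and at least one $h_f$ is non-zero. An arc of the sphere lies in at most one plane, so all $e_f$ with $h_f\ne0$ are normal to that plane. Rotate the plane to $k_3=\cos2\gamma$. Then each fermion couples to only one doublet, and (\ref{B}) holds.

The subspace $\Pi$ contains the plane, so $Z$ contains the circle (\ref{circ}). On it the masses are constant, and $F$ is a trigonometric polynomial. Since $F$ vanishes on an arc, it vanishes on the whole circle. There are no other vacua. This follows from (\ref{B}) if $\Pi$ is the plane, and from ($*$) if $\Pi$ is the whole space.

Every square in (\ref{S}) is now a multiple of $(k_3-\cos2\gamma)^2$, so
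\[
V_0=\frac12\Big(\sqrt{\lambda_1}|H_1|^2-\sqrt{\lambda_2}|H_2|^2\Big)^2+4\nu\Big(|H_1|^2|H_2|^2-|H_1^\dagger H_2|^2\Big).
\]
This gives (\ref{PQ}), with $\lambda_4=-4\nu$, and the first equation of (\ref{PQ2}). The massive scalars have $x=2\sqrt{\lambda_1\lambda_2}$ (one state) and $x=-\lambda_4$ (two states). The second equation of (\ref{PQ2}) is then $B=0$.

Conversely, if $\lambda_1,\lambda_2>0>\lambda_4$, then $Z$ is the circle. Take $\delta\lambda_{5,6,7}=0$, so that $F$ is constant on it, and choose $\delta\lambda_3$ to make $F=0$. \hfill$\Box$

\medskip
Two examples show the role of the assumptions.

1) Keep only the coupling $h\,\bar Q_{3L}(\tilde H_1c_R+\tilde H_2t_R)$, and take $\lambda_3=-\lambda_4>0$ with all other $\lambda_i$ zero. The model has a global $U(2)$ symmetry. For $12h^4=G+2\lambda_3^2$ and a suitable $\delta V_0\propto\Phi^4$, the set $\M$ is the whole sphere. So Result II needs the condition on the determinants.

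2) Let $t_R$ couple only to $H_2$ and all other right-handed fermions only to $H_1$, with generic coefficients, as in variant axion models \cite{PWY}. A $U(1)$ symmetry keeps the masses constant on (\ref{circ}). The circle is then a solution although $Y_1^{u\dagger}Y_2^u\ne0$. Thus constant masses do not imply Eq.~(25) of \cite{FNNT}, and flavour conservation cannot be derived from the circle. This is why it is an assumption in Result III.

\section{Implementation of the MPP in the $Z_2$ symmetric 2HDM}

Now let $\lambda_{6,7}=\delta\lambda_{6,7}=0$. Keep only the $t$, $b$ and $\tau$ couplings, each to one doublet, as in \cite{L}. The $Z_2$ symmetry is the half-turn about the axis.

\medskip\noindent
{\bf Result IV.} {\it In these models $\M$ is the circle (\ref{circ}) or has at most two points. If it consists of two points not related by $Z_2$, then}
\begin{equation}\label{two}
\lambda_1=\lambda_2=0,\qquad \sum_{f\ {\rm coupled\ to}\ H_1}|n_f|h_f^4=\sum_{f\ {\rm coupled\ to}\ H_2}|n_f|h_f^4 .
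\end{equation}
{\it This is impossible in type I. In type II it reads $3h_t^4=3h_b^4+h_\tau^4$.}

\medskip\noindent
{\bf Proof.} 1) {\it The segment (\ref{seg}).} Suppose that the segment lies in $Z$ and that $B=0$ on it. These are the conditions $\lambda_{1,2,3}=\beta_{\lambda_{1,2,3}}=0$ of \cite{L}.

If $t$ and $b$ share a doublet, only bosons contribute to the coefficient of $\Phi_1^2\Phi_2^2$ in $\Phi^4B$. This coefficient is then at least $2G-6p>0$, which is not allowed. So $t$ and $b$ couple to different doublets. We treat type II; the remaining type follows by exchanging $h_t$ and $h_b$. Put
\[
u=-k_3,\qquad a=\frac{h_t^2+h_b^2}{2},\qquad b=\frac{h_t^2-h_b^2}{2},\qquad c=\frac{h_\tau^2}{2}.
\]
There is one massive quark, with $x=a+bu$, and the lepton has $x=c(1-u)$. With a constant scalar contribution $B_S\ge0$,
\[
B=B_S+G-\tfrac32\,p\,(1-u^2)-12(a+bu)^2-4c^2(1-u)^2 .
\]
The coefficients of $u$ and $u^2$ give the two Yukawa relations of this solution (compare \cite{FNNT}):
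\begin{equation}\label{rel}
c^2=3ab,\qquad p=8b(a+b).
\end{equation}
For $g>g'$ we have $G>9p/2$. So $B=0$ at $u=1$ gives $12(a+b)^2>36b(a+b)$, and therefore $a>2b>0$.

The quadratic $Q$, which contains all the $\delta\lambda_i$, drops out of the third derivative of $F$:
\begin{equation}\label{F3}
F'''=3\Gamma'''-\frac{24b^3}{a+bu}+\frac{24ab}{1-u},\qquad \Gamma=\sum_\pm x_\pm^2\ln x_\pm .
\end{equation}
As $N\to\infty$, the integral $\int_0^N2y\ln(x+y)\,dy$ equals $x^2\ln x$ up to a quadratic polynomial in $x$ and terms tending to zero. Also
\[
(x_++y)(x_-+y)=\frac p4\,(\rho^2-u^2),\qquad \rho^2=\frac{(g^2+2y)(g'^2+2y)}{p}.
\]
Since $\sum_\pm x_\pm$ and $\sum_\pm x_\pm^2$ are at most quadratic in $u$, it follows that
\[
\Gamma'''=4\int_0^\infty\left[\frac1{(\rho+u)^3}-\frac1{(\rho-u)^3}\right]y\,dy .
\]

For $-1<u\le0$ this is non-negative, and (\ref{F3}) with (\ref{rel}) gives
\begin{equation}\label{bound}
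F'''\ge12ab-\frac{24b^3}{a-b}=\frac{3p}{2}\,\frac{a-2b}{a-b}>0 .
\end{equation}
For $0\le u<1$ we use $d\rho/dy\ge2/\sqrt p$, which is the inequality of arithmetic and geometric means. It implies $y\,dy\le\frac p4(\rho-1)\,d\rho$, and hence
\[
\Gamma'''\ge\frac p2\left[\frac1{1+u}-\frac1{1-u}\right].
\]
Using $a+bu\ge b(1+u)$ and (\ref{rel}), we obtain
\[
F'''\ge12b(a-b)\left[\frac1{1-u}+\frac1{1+u}\right]\ge24b(a-b)>12ab .
\]
Thus (\ref{bound}) holds for all $|u|<1$.

Three zeros of $F\ge0$ on $[-1,1]$ would include an interior double zero. Rolle's theorem would then give a zero of $F'''$. So {\bf at most two points of the segment (\ref{seg}) are degenerate vacua.}

2) {\it Counting the vacua.} A finite $Z$ has at most two points, so let $Z$ be infinite. Then $\Pi$ is invariant under $Z_2$.

Suppose that some $k\in\M$ is off the axis. Its $Z_2$ image is also in $\M$. They cannot be interior points, because (\ref{B}) cannot have two double zeros on the horizontal line joining them. So $k$ is neutral. If $\Pi$ has a point at another height, it contains the axis, and ($*$) applies. Otherwise $B=-w(1-k^2)$ on $Z$.

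In both cases $\M$ lies on one horizontal neutral circle. Either $Z$ meets this circle in at most two points, or it contains the circle. In the second case $F$ is a non-negative trigonometric polynomial of degree at most two. It has at most two zeros unless it vanishes identically.

Suppose instead that $\M$ lies on the axis. If it contains an interior point and a second point, the quadratic $B$ has a double zero and another zero. Then $B=0$ on the segment, and step 1 applies. Otherwise $\M$ has at most one point or consists of the two poles.

3) {\it Two inequivalent vacua.} Each is fixed by $Z_2$ and so lies on the axis. By the last paragraph, both poles are then in $Z$ and have $B=0$. Thus $\lambda_1=\lambda_2=0$. At either pole the scalars have $x=\lambda_3$ (two states) and $x=\lambda_3+\lambda_4\pm|\lambda_5|$. So both sums in (\ref{two}) equal
\begin{equation}\label{poles}
G+2\lambda_3^2+2(\lambda_3+\lambda_4)^2+2|\lambda_5|^2 .
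\end{equation}
This is positive, which excludes type I. \hfill$\Box$

\medskip
The bound of two is attained. For $\lambda_1=\lambda_2=0$, $\lambda_3>0$ and $\lambda_3+\lambda_4>|\lambda_5|$, the set $Z$ consists of the poles. Choose the Yukawa couplings according to (\ref{poles}), and use $\delta\lambda_1$ and $\delta\lambda_2$ to make $F$ vanish at both poles.

We can also bound how strongly the segment is lifted. By the mean value theorem for divided differences,
\[
F(1)-2F(\tfrac12)+2F(-\tfrac12)-F(-1)=\tfrac14F'''(u_0)
\]
for some $|u_0|<1$. The left side is at most $3(\max F-\min F)$. By (\ref{V}) and (\ref{bound}), the energy density along (\ref{seg}) therefore varies by
\begin{equation}
\Delta V\ \ge\ \frac{g^2g'^2}{1024\pi^2}\,\frac{3h_b^2-h_t^2}{h_b^2}\,\Lambda^4 ,
\end{equation}
whatever the $\delta\lambda_i$. For $h_b\approx h_t$ and $g^2g'^2\approx0.06$ the bound is about $10^{-5}\Lambda^4$. The accuracy demanded in \cite{Bled,FNNT} is $v^2\Lambda^2$, with $v=246$ GeV. The bound exceeds it once $\Lambda$ is above roughly 100 TeV.

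\section{The Higgs boson masses}

Result III fixes the order of the heavy Higgs masses for every flavour-conserving model with a continuous family of vacua. The Peccei--Quinn symmetry, broken only by the soft mass term, keeps $\lambda_{5,6,7}=0$ below $\Lambda$. The one-loop equation for $\lambda_4$ then has the form
\[
\frac{d\lambda_4}{d\ln\mu}=\kappa\,(K\lambda_4+3g^2g'^2+12T),
\]
where $K$ is a real polynomial in the couplings (see \cite{FLNNS,FNNT}). The source term is positive and $\lambda_4(\Lambda)\le0$. Integrating downwards gives $\lambda_4(\mu)<0$ for all $\mu<\Lambda$. With the tree-level mass relation \cite{FLNNS} we obtain
\begin{equation}
m_{H^\pm}^2-m_A^2=-\frac{\lambda_4v^2}{2}>0 .
\end{equation}
This holds for all $\Lambda$ and $\tan\beta$, with one-loop running and tree-level masses. The spectra with $m_A=400$ GeV and $m_{H^\pm}=360$ or $387$ GeV in \cite{L} thus cannot come from a continuous family of degenerate vacua. In the models of Section 6, a charged Higgs boson lighter than the CP-odd one leaves room for at most two high-scale vacua.

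In conclusion, of the five continuous shapes in \cite{MSS}, only the circle survives at one loop when flavour is conserved. The disc, the sphere and the ball are also excluded for arbitrary Yukawa matrices with massive charged fermions.

Two questions are not settled here. For flavour-violating couplings with $V_0\equiv0$, we have not excluded a curved surface of charge-breaking vacua. We also give no numerical value for the lightest Higgs mass. For the circle, the scan of \cite{MM} found no stable solution with the measured masses, while \cite{MSS} found such solutions with a simplified matter content. By Result III, the circle is the only continuous flavour-conserving case for which this has to be decided.

\end{document}
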